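\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\SetKwComment{Comment}{/* }{ */}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notn}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{Connectivity Without Marking:\\ A Short Route to the Giant Component in Random $k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the giant component theorems of Chen, Mani, and Moitra for random and bounded degree $k$-CNFs, and strengthen both. For every $\zeta>0$ and all large $k$, a random $k$-CNF of density at most $2^{(1-\zeta)k}$ has, with high probability, a solution that can be reached from \emph{every} other solution by flipping the differing variables one at a time. The proof consists of three union bounds, Hall's theorem, and a greedy step. For an arbitrary $k$-CNF of degree $d\le \frac1{8k}(4/3)^{k/2}\approx\frac{1}{8k}2^{0.2075k}$, we show that almost all solutions are connected by steps of Hamming length $O(dk^2\log n)$. Here it is enough to fix the variables on which two random solutions agree and apply the local lemma once.
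\end{abstract}

\section{Introduction}

\subsection{Motivation and background}
Write $\Phi\sim\Phi_k(m,n)$ for a formula on $n$ boolean variables with $m$ independent clauses, each having $k$ distinct uniformly chosen variables and uniform signs. Its density is $\alpha=m/n$. Statistical physics predicts that almost all solutions of $\Phi$ form one cluster until $\alpha$ reaches roughly $2^k\ln k/k$~\cite{KMR07}, and the solution space is known to shatter beyond that point~\cite{AC08}.

Chen, Mani, and Moitra~\cite{CMM23} gave a rigorous form of this prediction at densities exponential in $k$. They showed that almost all solutions are connected by steps changing $O_k(\log n)$ variables, both in bounded degree formulas and in random ones. Their proof and its successors~\cite{CGG24,WYYZ26} rest on a detailed study of the uniform distribution on solutions. In a random formula this is hard work, partly because the degrees are unbounded. Connectivity, however, is a combinatorial property.

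\begin{qn}
Can the giant component be obtained from elementary counting properties of the formula?
\end{qn}

We show that it can. For random formulas the argument becomes easier once we ask for more, namely that all solutions be connected by single flips.

\subsection{Main results}
\begin{notn}
We use the following conventions.
\begin{itemize}
\item The variable set is $V$, with $|V|=n$, and $\|\sigma-\sigma'\|_1$ is Hamming distance. A literal is \emph{on} $S\subseteq V$ if its variable belongs to $S$.
\item In a \emph{$(k,d)$-formula}, each clause has $k$ distinct variables and each variable lies in at most $d$ clauses.
\item ``With high probability'' means with probability $1-o(1)$ as $n\to\infty$ with $k$ fixed.
\end{itemize}
\end{notn}

\begin{defn}[$D$-connectivity]
A \emph{$D$-path} of length $\ell$ is a sequence $\xi_0,\dots,\xi_\ell$ of solutions with $\|\xi_i-\xi_{i-1}\|_1\le D$ for all $i$. Its two ends are called \emph{$D$-connected}.
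\end{defn}

\begin{thm}[Connectivity: bounded degree]\label{t:bounded}
Let $k\ge2$, let $\Phi$ be a $(k,d)$-formula with $1\le d\le\frac1{8k}(4/3)^{k/2}$, and put $D=dk^2\lceil2\log_2n\rceil$. Two independent uniform solutions of $\Phi$ are $D$-connected with probability at least $1-1/n$. In particular, at least a $1-1/n$ fraction of the solutions are pairwise $D$-connected.
\end{thm}

Theorem~1.3 of~\cite{CMM23} asserts $O(dk^2\log n)$-connectivity for $d\le c\,2^{\gamma k}/k^3$, with some $\gamma\ge0.1742$ and $c>0$. Theorem~\ref{t:bounded} gives this with $\gamma=\frac12\log_2\frac43>0.2075$ and $c=1/8$.

\begin{thm}[Connectivity: random]\label{t:random}
For every $\zeta\in(0,1)$ there is $k_0$ such that the following holds for $k\ge k_0$ and $\alpha\le2^{(1-\zeta)k}$. With high probability, $\Phi\sim\Phi_k(m,n)$ has a solution $\tau$ such that every solution $\sigma$ is joined to $\tau$ by a $1$-path of length $\|\sigma-\tau\|_1$. In particular, any two solutions are joined by a $1$-path of length at most $2n$. These paths can be found in deterministic polynomial time.
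\end{thm}

Theorem~1.4 of~\cite{CMM23} asserts, for large $k$, that almost all solutions are $O(\alpha k^6\log n)$-connected when $\alpha\le c\,2^{(1-\zeta)\gamma k}/k^3$. There $\gamma$ may be any exponent for which the bounded degree theorem is true. Theorem~\ref{t:random} covers every such exponent, because necessarily $\gamma\le1$. To see this, cover the variables by a chain of $k$-sets, consecutive sets sharing one variable, and forbid the $2^k-2$ nonconstant patterns on each set. This formula has degree less than $2^{k+1}$ and exactly two solutions, at distance $n$.

Together, our two theorems contain the connectivity theorems of~\cite{CMM23} in full. We do not treat that paper's separate results on looseness and sampling.

\subsection{Main techniques}
For a bounded degree formula, take two independent uniform solutions and fix the variables on which they agree. A clause is satisfied by this partial assignment unless none of its literals is true in both solutions, an event of probability about $(3/4)^k$. The remaining clauses therefore form components of logarithmic size. We pass from one solution to the other a component at a time.

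For a random formula, we first build a solution $\tau$ with at least $r$ true literals in every clause, where $r$ is a small constant times $k$. We then move any solution $\sigma$ greedily towards $\tau$. If we get stuck, each variable of the disagreement set $S$ supplies the only true literal of some clause, and that clause has at least $r+1$ literals on $S$. The set $S$ cannot be large, since no assignment has many clauses with a single true literal. It cannot be small either, since small sets do not meet that many clauses so heavily. This argument involves neither variable degrees nor the distribution of a random solution, and it does not use the bounded degree theorem.

\subsection{Previous work}
\subsubsection{Connectivity}
The proof in~\cite{CMM23} uses Moitra's marking technique~\cite{Moi19} and the near-uniformity of marked variables under conditioning. For random formulas it also isolates a set of bad variables, grown from those of high degree, and bounds its components. A refinement of this method reaches density $2^{0.227k}$~\cite{CGG24}.

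Wang, Yin, Yu, and Zhang~\cite{WYYZ26} recently proved that almost all solutions are $1$-connected up to density $\frac{2^k}{k}(\ln k+\ln\ln k+\gamma_*-o_k(1))$, where $\gamma_*\approx0.871$. Their range is larger than ours and settles the connectivity conjecture of~\cite{CMM23}. Their proof uses forcing trees, a recursion for tree reconstruction, and reversible local updates in planted formulas. Connectivity of \emph{all} solutions was, to our knowledge, known only below the pure literal threshold, which is asymptotic to $2\ln k/k$; see~\cite{Mol05} and~\cite[Table~1]{WYYZ26}.

\subsubsection{Origins of the tools}
Switching one component at a time is the second stage of the path construction in~\cite{CMM23}. Comparing two independent samples through their disagreements is the idea behind disagreement percolation~\cite{vdB93}. The component bound is the standard argument of Beck and Alon~\cite{Bec91,Alo91}, combined with~\cite{HSS11} as in~\cite{FGYZ21}.

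Repairing the all-true assignment with the help of a matching appears in Coja-Oghlan's algorithm~\cite{CO10}. Coja-Oghlan and Frieze~\cite{CF14} use expansion and Hall's theorem to give clauses many true literals. The obstruction to our greedy step is a relative of the cores studied in~\cite{AR06,MMW07}. A solution space that is star-shaped around robust solutions was described for the negative perceptron, by the methods of physics, in~\cite{ALL23}. What we add is that agreement between two solutions can replace the marking, and that in random $k$-SAT a robust solution is greedily reachable from every solution.

\subsection{Open questions}
\begin{qn}
Are all solutions of a random $k$-CNF $1$-connected up to density $(1-o_k(1))2^k\ln k/k$?
\end{qn}
\begin{qn}
What is the largest exponent $\gamma$ for which the bounded degree theorem holds? It lies between $\frac12\log_2\frac43$ and $1$.
\end{qn}

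\subsection{Organization}
Section~\ref{s:bounded} proves Theorem~\ref{t:bounded} and Section~\ref{s:random} proves Theorem~\ref{t:random}. They can be read independently. Apart from textbook estimates, the first uses only the local lemma and the second only Hall's theorem.

\section{Bounded degree CNFs}\label{s:bounded}

\subsection{Preliminaries}
Let $\Phi$ be as in Theorem~\ref{t:bounded} and put $\Delta=kd$, so that $2\le\Delta\le\frac18(4/3)^{k/2}$. Let $G$ be the graph on the clauses in which two clauses are adjacent if they share a variable. Every closed neighborhood in $G$ has at most $1+k(d-1)\le\Delta-1$ members.

We use the local lemma in the following form, which is~\cite[Theorem~2.1]{HSS11} with all weights equal to $1/\Delta$.

\begin{prop}\label{p:lll}
Let $\Psi$ be a $k$-CNF in which each clause has $k$ distinct variables and shares a variable with at most $\Delta-1$ other clauses, where $\Delta\ge2$ and $e\Delta\le2^k$. Then $\Psi$ is satisfiable. Moreover, let $A$ be an event determined by a set of variables that meets at most $b$ clauses. The probability of $A$ under a uniform solution is at most $(1-1/\Delta)^{-b}$ times its probability under a uniform assignment.
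\end{prop}

\begin{defn}
Given solutions $\sigma,\sigma'$, a clause is \emph{exposed} if none of its literals is true under both. An \emph{exposed component} is a connected component of the subgraph of $G$ induced by the exposed clauses.
\end{defn}

\subsection{\texorpdfstring{$O(\log n)$}{O(log n)}-connectivity in the local lemma regime}

\subsubsection{Algorithm}
Distinct exposed components have no variable in common, so the blocks in Algorithm~\ref{a:bounded} do partition $V$.

\begin{algorithm}[ht]
\caption{Switching exposed components}\label{a:bounded}
\KwIn{a $(k,d)$-formula $\Phi$ and solutions $\sigma,\sigma'$}
Partition $V$ into blocks $B_1,\dots,B_\ell$: the variable set of each exposed component, and a singleton for each remaining variable\;
For $0\le i\le\ell$, let $\xi_i$ agree with $\sigma'$ on $B_1\cup\dots\cup B_i$ and with $\sigma$ elsewhere\;
\KwOut{the sequence $\sigma=\xi_0,\xi_1,\dots,\xi_\ell=\sigma'$}
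\end{algorithm}

\begin{lemma}\label{l:valid}
Every $\xi_i$ is a solution of $\Phi$.
\end{lemma}

\begin{lemma}\label{l:small}
Let $t=\lceil2\log_2n\rceil$ and let $\sigma,\sigma'$ be independent uniform solutions. With probability at least $1-1/n$, every exposed component has fewer than $t\Delta$ clauses.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:bounded}]
The formula is satisfiable by Proposition~\ref{p:lll}. On the event of Lemma~\ref{l:small}, each block has at most $kt\Delta=D$ variables, so by Lemma~\ref{l:valid} the algorithm outputs a $D$-path. If the classes of $D$-connected solutions have relative sizes $p_1,p_2,\dots$, it follows that $\max_ip_i\ge\sum_ip_i^2\ge1-1/n$.
\end{proof}

\subsubsection{Proof of Lemmas~\ref{l:valid} and~\ref{l:small}}
\begin{proof}[Proof of Lemma~\ref{l:valid}]
A clause that is not exposed has a literal true under both $\sigma$ and $\sigma'$, and hence under $\xi_i$. An exposed clause lies within one block, on which $\xi_i$ coincides with $\sigma$ or with $\sigma'$.
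\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:small}]
The pair $(\sigma,\sigma')$ is a uniform solution of the formula $\Psi$ made of two copies of $\Phi$ on disjoint variables. Fix a set $T$ of $t$ pairwise nonadjacent clauses of $\Phi$. Under two independent uniform assignments, they are all exposed with probability $(3/4)^{kt}$. The variables determining this event meet at most $2t(\Delta-1)$ clauses of $\Psi$. Since $(1-1/\Delta)^{\Delta-1}\ge1/e$, Proposition~\ref{p:lll} gives
\begin{equation}\label{e:exposed}
\P(\text{every clause of $T$ is exposed})\le\bigl(e^2(3/4)^k\bigr)^t.
\end{equation}

Suppose an exposed component $K$ has at least $t\Delta$ clauses. We grow a set $T\subseteq K$ from a single clause. While $|T|<t$, the closed neighborhood $N[T]$ does not cover $K$. As $K$ is connected, some clause of $K\setminus N[T]$ is adjacent to $N[T]$, and we add it to $T$. We end with $t$ pairwise nonadjacent exposed clauses, forming a rooted tree in which each clause is at distance $2$ in $G$ from its parent.

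There are at most $4^{t-1}$ ordered rooted trees on $t$ vertices, at most $nd$ choices for the clause at the root, and at most $\Delta^2$ choices for each other clause given its parent. So there are at most $nd(4\Delta^2)^{t-1}\le n(4\Delta^2)^t$ possible sets $T$. By~\eqref{e:exposed}, such a component $K$ exists with probability at most
\[
n\bigl(4e^2\Delta^2(3/4)^k\bigr)^t\le n(e^2/16)^t\le n2^{-t}\le1/n.\qedhere
\]
\end{proof}

\section{Random \texorpdfstring{$k$}{k}-CNFs}\label{s:random}

\subsection{Further preliminaries}
\begin{notn}
Given $\zeta\in(0,1)$, fix $\delta\in(0,1/6)$ with $H(3\delta)\le\zeta/2$, where $H$ is the binary entropy function. Put
\[
\eps=2^{-6/\delta},\qquad r=\lfloor\delta k\rfloor,\qquad\beta=ek\,2^{-\zeta k/2}/\eps.
\]
Since $\eps$ does not depend on $k$, we can choose $k_0\ge6/\delta$ so that $\beta^\eps\le1/4$ for all $k\ge k_0$. Throughout, $k\ge k_0$ and $\Phi\sim\Phi_k(m,n)$ with $\alpha\le2^{(1-\zeta)k}$. Note that $\delta k/2\le r-2$ and $r\le k/6$. A clause is \emph{weak} for an assignment if at most $3r$ of its literals are true.
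\end{notn}

All the probability in this section is contained in one lemma.

\begin{lemma}\label{l:counts}
With high probability, $\Phi$ has the following properties.
\begin{enumerate}
\item[(P1)] Every assignment has fewer than $\eps n$ weak clauses.
\item[(P2)] The all-true assignment has fewer than $\eps n/k$ weak clauses.
\item[(P3)] For $j\in\{1,r\}$ and every nonempty $S\subseteq V$ with $|S|\le\eps n$, fewer than $|S|/j$ clauses have at least $r+j$ literals on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ counts the clauses with a property that each has independently with probability at most $q$, then the Chernoff bound gives, for every real $t>0$,
\begin{equation}\label{e:tail}
\P(X\ge t)\le(emq/t)^t.
\end{equation}

A clause is weak for a fixed assignment with probability
\[
q=2^{-k}\sum_{i\le3r}\binom ki\le2^{(H(3\delta)-1)k},
\]
so $mq\le2^{-\zeta k/2}n$. By~\eqref{e:tail}, (P1) fails with probability at most $2^n\beta^{\eps n}\le2^{-n}$, and (P2) fails with probability at most $\beta^{\eps n/k}\le4^{-n/k}$.

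For (P3), fix $j$ and a size $s$ with $x=s/n\le\eps$. A clause has at least $r+j$ literals on a given $s$-set with probability at most $\binom k{r+j}x^{r+j}\le2^kx^{r+j}$. There are at most $(e/x)^s$ such sets. By~\eqref{e:tail} with $t=s/j$, one of them violates (P3) with probability at most
\[
(e/x)^s\bigl(ej\alpha2^kx^{r+j-1}\bigr)^{s/j}
=\bigl(je^{j+1}\alpha2^kx^{r-1}\bigr)^{s/j}
\le\bigl(8^kx^{r-1}\bigr)^{s/j}\le x^{s/r}.
\]
The first inequality uses $je^{j+1}\le e^{2j}\le2^k$ and $\alpha\le2^k$. The second uses $x^{r-2}\le\eps^{\delta k/2}=8^{-k}$ and $j\le r$. Finally, $\sum_{1\le s\le\eps n}(s/n)^{s/r}\to0$ by dominated convergence, since each term tends to $0$ and is at most $\eps^{s/r}$.
\end{proof}

\subsection{\texorpdfstring{$1$}{1}-connectivity of all solutions}

\subsubsection{Algorithm}
Algorithm~\ref{a:random} first builds $\tau$, which depends only on $\Phi$, and then walks to it.

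\begin{algorithm}[ht]
\caption{Walking to a robust solution}\label{a:random}
\KwIn{a $k$-CNF $\Phi$, the parameter $r$, and a solution $\sigma$}
\Comment*[h]{Stage 1: Construct $\tau$}\;
Let $W$ be the set of variables in clauses that are weak for the all-true assignment\;
Call a clause \emph{heavy} if it has at least $2r$ literals on $W$\;
Give each heavy clause $r$ of its variables in $W$, with no variable given to two clauses\;
Let $\tau$ set each of these variables so that its literal in the clause that received it is true, and set all other variables to true\;
\Comment*[h]{Stage 2: Move towards $\tau$}\;
\While{$\sigma\ne\tau$}{
Flip in $\sigma$ a variable $v$ with $\sigma(v)\ne\tau(v)$, chosen so that $\sigma$ remains a solution\;
}
\KwOut{the sequence of solutions visited}
\end{algorithm}

The next two lemmas are deterministic. They say that neither stage can fail.

\begin{lemma}\label{l:hub}
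If $\Phi$ satisfies (P2) and (P3), then Stage~1 can be carried out, and every clause has at least $r$ literals true under $\tau$.
\end{lemma}

\begin{lemma}\label{l:step}
Suppose that $\Phi$ satisfies (P1) and (P3), and that every clause has at least $r$ literals true under $\tau$. Then every solution $\sigma\ne\tau$ has a variable $v$ with $\sigma(v)\ne\tau(v)$ whose flip yields a solution.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:random}]
By Lemma~\ref{l:counts} we may assume (P1)--(P3). Lemma~\ref{l:hub} provides the solution $\tau$. By Lemma~\ref{l:step}, Stage~2 takes any solution $\sigma$ to $\tau$ in exactly $\|\sigma-\tau\|_1$ flips. Any two solutions are then joined through $\tau$. Stage~1 is a bipartite matching computation and each step of Stage~2 tests at most $n$ flips, so the running time is polynomial.
\end{proof}

\subsubsection{Proof of Lemmas~\ref{l:hub} and~\ref{l:step}}
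\begin{proof}[Proof of Lemma~\ref{l:hub}]
By (P2), $|W|\le\eps n$. Let $F$ be a nonempty family of heavy clauses, and let $S$ be the set of variables of $W$ that occur in them. Each clause of $F$ has at least $2r$ literals on $S$, so (P3) with $j=r$ gives $|S|>r|F|$. Hall's theorem, applied to $r$ copies of each heavy clause, now gives every heavy clause $r$ variables of its own. Thus heavy clauses have at least $r$ literals true under $\tau$.

A clause that is weak for the all-true assignment has all of its $k\ge2r$ literals on $W$, and so is heavy. Hence a clause that is not heavy has more than $3r$ positive literals. Fewer than $2r$ of them are on $W$, and the others are true under $\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:step}]
Let $S=\{v:\sigma(v)\ne\tau(v)\}$, and suppose that for each $v\in S$, flipping $v$ in $\sigma$ violates some clause $C_v$. The only literal of $C_v$ true under $\sigma$ is then the one on $v$. So the clauses $C_v$ are distinct and weak for $\sigma$, and (P1) gives $|S|<\eps n$.

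The literal of $C_v$ on $v$ is false under $\tau$. Therefore $C_v$ has $r$ further literals that are true under $\tau$ and false under $\sigma$, and these are on $S$. We have found $|S|$ clauses with at least $r+1$ literals on $S$ each, contradicting (P3) with $j=1$.
\end{proof}

\begin{rem}[Repeated variables]
The proof also covers the model in which all $km$ literals are independent, if literals are counted with multiplicity. The only change is in Lemma~\ref{l:step}, where $C_v$ may have several true literals, all on $v$. It has at most $r$ of them, by (P3) for the set $\{v\}$, so it is still weak.
\end{rem}

\begin{rem}[Small $k$]
Like~\cite{CMM23}, we have taken $k$ to be large. The values $3\le k<k_0(\zeta)$ can be absorbed into the constant $c$ in Theorem~1.4 of that paper. Indeed, for each $k\ge3$ the pure literal rule satisfies all clauses with high probability below some positive density~\cite{Mol05}. Applying the rule's settings in order to any solution keeps it a solution, and afterwards the remaining variables can be flipped freely. So all solutions are $1$-connected in that range too.
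\end{rem}

\begin{thebibliography}{WYYZ26}

\bibitem[AC08]{AC08} D.~Achlioptas and A.~Coja-Oghlan. Algorithmic barriers from phase transitions. In \emph{FOCS}, 2008.

\bibitem[AR06]{AR06} D.~Achlioptas and F.~Ricci-Tersenghi. On the solution-space geometry of random constraint satisfaction problems. In \emph{STOC}, 2006.

\bibitem[Alo91]{Alo91} N.~Alon. A parallel algorithmic version of the local lemma. \emph{Random Structures Algorithms}, 2(4):367--378, 1991.

\bibitem[ALL+23]{ALL23} B.~L. Annesi, C.~Lauditi, C.~Lucibello, E.~M. Malatesta, G.~Perugini, F.~Pittorino, and L.~Saglietti. The star-shaped space of solutions of the spherical negative perceptron. arXiv:2305.10623, 2023.

\bibitem[Bec91]{Bec91} J.~Beck. An algorithmic approach to the Lov\'asz local lemma. I. \emph{Random Structures Algorithms}, 2(4):343--365, 1991.

\bibitem[CGG+24]{CGG24} Z.~Chen, A.~Galanis, L.~A. Goldberg, H.~Guo, A.~Herrera-Poyatos, N.~Mani, and A.~Moitra. Fast sampling of satisfying assignments from random $k$-SAT with applications to connectivity. \emph{SIAM J. Discrete Math.}, 2024. arXiv:2206.15308.

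\bibitem[CMM23]{CMM23} Z.~Chen, N.~Mani, and A.~Moitra. From algorithms to connectivity and back: finding a giant component in random $k$-SAT. In \emph{SODA}, 2023. arXiv:2207.02841.

\bibitem[CO10]{CO10} A.~Coja-Oghlan. A better algorithm for random $k$-SAT. \emph{SIAM J. Comput.}, 39(7), 2010.

\bibitem[CF14]{CF14} A.~Coja-Oghlan and A.~Frieze. Analyzing Walksat on random formulas. \emph{SIAM J. Comput.}, 43(4), 2014.

\bibitem[FGYZ21]{FGYZ21} W.~Feng, H.~Guo, Y.~Yin, and C.~Zhang. Fast sampling and counting $k$-SAT solutions in the local lemma regime. \emph{J. ACM}, 68(6), 2021.

\bibitem[HSS11]{HSS11} B.~Haeupler, B.~Saha, and A.~Srinivasan. New constructive aspects of the Lov\'asz local lemma. \emph{J. ACM}, 58(6), 2011.

\bibitem[KMR+07]{KMR07} F.~Krzakala, A.~Montanari, F.~Ricci-Tersenghi, G.~Semerjian, and L.~Zdeborov\'a. Gibbs states and the set of solutions of random constraint satisfaction problems. \emph{Proc. Natl. Acad. Sci. USA}, 104(25), 2007.

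\bibitem[MMW07]{MMW07} E.~Maneva, E.~Mossel, and M.~J. Wainwright. A new look at survey propagation and its generalizations. \emph{J. ACM}, 54(4), 2007.

\bibitem[Moi19]{Moi19} A.~Moitra. Approximate counting, the Lov\'asz local lemma, and inference in graphical models. \emph{J. ACM}, 66(2), 2019.

\bibitem[Mol05]{Mol05} M.~Molloy. Cores in random hypergraphs and Boolean formulas. \emph{Random Structures Algorithms}, 27(1), 2005.

\bibitem[vdB93]{vdB93} J.~van den Berg. A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. \emph{Comm. Math. Phys.}, 152, 1993.

\bibitem[WYYZ26]{WYYZ26} C.~Wang, Y.~Yin, Y.~Yu, and Y.~Zhang. Single-variable connectivity in random $k$-SAT. arXiv:2611.05981, 2026.

\end{thebibliography}
\end{document}
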